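\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=21mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\eps{\varepsilon}
\def\ex{\mathrm{ex}}
\def\bx{\mathbf{x}}

\title{K\H{o}v\'ari--S\'os--Tur\'an theorem for geometric families\\ of bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex $K_{s,s}$-free graph of VC-dimension at most $d\geq 3$ has $o(n^{2-1/d})$ edges. Motivated by geometry, Hunter, Milojevi\'c, Sudakov and Tomon conjectured that the exponent can be lowered by some $\delta(d)>0$. We prove this for every hereditary family defined by polynomial equations over an algebraically closed field, or by polynomial inequalities over the reals. Our exponents do not depend on the dimension of the ambient space. In the real case we obtain the bound $O(n^{2-2/(d+1)+\eps})$, so the dimension in the theorem of Fox, Pach, Sheffer, Suk and Zahl can be replaced by the VC-dimension. We also prove the Conlon--Lee conjecture for the subgraphs of $H$-free algebraic graphs. In the algebraic results, Krull's height theorem takes over the role of the hypergraph removal lemma.
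\end{abstract}

\section{Introduction}

This paper is about the extent to which the VC-dimension controls the number of incidences in a geometric configuration. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, an $n$-vertex graph without $K_{s,s}$ has $O_s(n^{2-1/s})$ edges. In a hereditary family, one can often replace $2-1/s$ by an exponent that does not depend on $s$. Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} began a systematic study of such bounds. We first recall the results which lead to one of their open problems.

\medskip\noindent
\textbf{Bounded VC-dimension.} A set $A$ of vertices is \emph{shattered} if each of its subsets has the form $A\cap N(v)$, and the \emph{VC-dimension} of a graph is the largest size of a shattered set. Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ} showed that $K_{s,s}$-free graphs of VC-dimension at most $d$ have $O_{d,s}(n^{2-1/d})$ edges. Projective planes attain this bound for $d=2$. For $d\geq3$, Janzer and Pohoata \cite{JP} improved it to $o(n^{2-1/d})$. Their proof uses the hypergraph removal lemma, so it does not affect the exponent. The following was put forward in the concluding remarks of \cite{HMST}, with geometry as the motivation.

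\begin{conjecture}\label{conj:vc}
For every $d\geq 3$ there is $\delta>0$ such that $K_{s,s}$-free $n$-vertex graphs of VC-dimension at most $d$ have $O_{d,s}(n^{2-1/d-\delta})$ edges.
\end{conjecture}

\noindent
\textbf{Bounded degree on one side.} The same difficulty appears for ordinary Tur\'an numbers. If the degrees on one side of a bipartite graph $H$ are at most $r$, then $\ex(n,H)=O(n^{2-1/r})$ \cite{AKS,Furedi}. Conlon and Lee \cite{CL} conjectured that this exponent can be lowered whenever $H$ contains no $K_{r,r}$, and they proved the case $r=2$. For general $r$, Sudakov and Tomon \cite{ST} obtained the bound $o(n^{2-1/r})$, also by hypergraph removal.

\medskip\noindent
\textbf{Geometric families.} Stronger bounds are known in geometry, but they are expressed in terms of dimension. Semialgebraic $K_{s,s}$-free graphs in $\mathbb R^N$ have $O(n^{2-2/(N+1)+\eps})$ edges \cite{FPSSZ}, and Milojevi\'c, Sudakov and Tomon \cite{MST} found the optimal exponent for points and hyperplanes over arbitrary fields. Such exponents tend to $2$ as the dimension grows. So they say little about a family of small VC-dimension whose description needs many variables.

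\subsection{Main results}

Let $K$ be an algebraically closed field. An \emph{algebraic graph} over $K$ is a bipartite graph between two copies of $K^N$ whose edge set $R\subseteq K^N\times K^N$ is defined by a Boolean combination of polynomial equations. A \emph{semialgebraic graph} is defined in the same way over $\mathbb R$, with inequalities allowed. The graph has \emph{complexity} at most $t$ if $N$, the number of polynomials and their degrees are all at most $t$. The finite induced subgraphs of $R$ form a hereditary family, and $\ex_R(n,s)$ denotes the maximum number of edges in a $K_{s,s}$-free member with $n$ vertices. Non-bipartite graphs of bounded VC-dimension are covered by taking the bipartite double cover.

We prove Conjecture~\ref{conj:vc} for all these families, with $\delta$ depending only on $d$.

\begin{theorem}\label{thm:alg}
Let $d\geq3$, and let $R$ be an algebraic graph of complexity at most $t$ and VC-dimension at most $d$, over an algebraically closed field of any characteristic. Then
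\[\ex_R(n,s)=O_{d,s,t}\big(n^{2-\frac1d-\frac1{4d^3}}\big).\]
\end{theorem}

In positive characteristic the saving must be polynomially small in $d$: we show in Proposition~\ref{prop:lower} that the exponent can be as large as $2-1/(d-3)$. Over the reals much more is true.

\begin{theorem}\label{thm:real}
Let $d\geq 1$ and $\eps>0$, and let $R$ be a semialgebraic graph of complexity at most $t$ and VC-dimension at most $d$. Then
\[\ex_R(n,s)=O_{d,s,t,\eps}\big(n^{2-\frac2{d+1}+\eps}\big).\]
\end{theorem}

This is the exponent of Fox, Pach, Sheffer, Suk and Zahl, with the VC-dimension in place of the number of variables. For $d=2$ it is optimal up to $\eps$, as shown by points and lines in the plane.

Our method also gives the bound conjectured by Conlon and Lee for algebraic host graphs.

\begin{theorem}\label{thm:CL}
Let $r\geq2$, and let $H$ be a $K_{r,r}$-free bipartite graph whose degrees on one side are at most $r$. There is $\delta=\delta(H)>0$ with the following property. If $R$ is an algebraic graph of complexity at most $t$ which does not contain $H$ as a subgraph, then any $n$ vertices of $R$ span $O_{H,t}(n^{2-1/r-\delta})$ edges.
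\end{theorem}

We do not settle either conjecture for arbitrary graphs. In our theorems the $n$ vertices are arbitrary, but the assumption on the VC-dimension or on $H$ concerns the whole graph $R$. Also, while the exponents are independent of the complexity, the constants are not.

\section{Preliminaries}

We use basic dimension theory freely, in particular the following two facts. By \emph{Krull's height theorem}, if $k$ equations are imposed on an irreducible variety, then every component of the solution set has codimension at most $k$. By the \emph{fibre dimension theorem}, for a dominant morphism $E\to X$ of irreducible varieties, every component of every fibre has dimension at least $\dim E-\dim X$, with equality outside a proper closed subset of $X$. Sets defined by Boolean combinations of equations are called \emph{constructible}.

\subsection{Ultraproducts}\label{sec:ultra}

To avoid tracking complexities, we pass to a limit of a sequence of counterexamples. Suppose that $R_i$ are graphs of complexity at most $t$ over fields $K_i$, and that $n_i\to\infty$. Fix a non-principal ultrafilter on $\mathbb N$. All limits, and the phrase ``almost all $i$'', refer to it. The ultraproduct $L$ of the $K_i$ is algebraically closed if the $K_i$ are, and real closed if $K_i=\mathbb R$. The ultraproduct $R$ of the $R_i$ is constructible, respectively semialgebraic, over $L$. By \L o\'s's theorem it inherits any bound on the VC-dimension and any forbidden subgraph. Conversely, each constructible or semialgebraic set over $L$ is an ultraproduct of sets of bounded complexity.

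By an \emph{internal set} we mean an ultraproduct $A$ of finite sets $A_i$ with $|A_i|\leq n_i^{O(1)}$, and an \emph{internal map} is an ultraproduct of maps between such sets. We write
\[\ell(A)=\lim_i\frac{\log|A_i|}{\log n_i},\qquad \ell(\emptyset)=-\infty.\]
This is the coarse dimension of Hrushovski and Wagner \cite{HW}. The intersection of an internal set with a constructible set is internal, and $\ell(A\cup B)=\max\{\ell(A),\ell(B)\}$. If $f:A\to B$ is internal and $A\neq\emptyset$, then choosing a largest fibre for each $i$ gives $z\in B$ with
\begin{equation}\label{eq:fibre}
\ell(A)\leq\ell(B)+\ell(f^{-1}(z)).
\end{equation}

\subsection{Effective parameters}\label{sec:param}

Let $L$ be algebraically closed or real closed, and let $\Omega\supseteq L$ be algebraically closed of uncountable transcendence degree over $L$. For tuples $u,w$ in $\Omega$, let $\dim(u/w)$ be the transcendence degree of $L(u,w)$ over $L(w)$, and let $\dim(u)$ be that of $L(u)$ over $L$. The \emph{locus} of $u$ over a field is the smallest variety defined over that field which contains $u$, and $u$ is a \emph{generic point} of it. The field is $L$ unless we say otherwise. We say that $u'$ \emph{specializes} to $u$ if $u$ lies in the locus of $u'$. If in addition $\dim(u')\leq\dim(u)$, then the two loci are equal.

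Let $(x,y)$ be a generic point of an irreducible variety $E$, and let $X,Y$ be the loci of $x,y$. Put
\[c=\dim X+\dim Y-\dim E.\]
Let $X_y$ be the locus of $x$ over the algebraic closure of $L(y)$. It has dimension $\dim X-c$, and it is the component through $x$ of the neighbourhood of $y$ in $E$. It may depend on fewer than $\dim Y$ parameters. Let $\bar y$ be a tuple generating the field of definition of $X_y$ over $L$, and put $D_Y=\dim(\bar y)$. Then $\bar y$ is algebraic over $L(y)$, and $\dim(x/\bar y)=\dim(x/y)$. Define $Y_x$, $\bar x$ and $D_X$ symmetrically. As $y$, and hence $\bar y$, is algebraically independent from $x$ over $L(\bar x)$, we have
\begin{equation}\label{eq:bar}
\dim(\bar y/\bar x)=\dim(\bar y/x)=D_Y-c,\qquad \dim(\bar x,\bar y)=D_X+D_Y-c.
\end{equation}
In particular $D_Y\geq c$, and likewise $D_X\geq c$.

Let $x_1,x_2,\dots$ be independent generic points of $X_y$ over the algebraic closure of $L(y)$. Each $(x_i,y)$ is a generic point of $E$, and permuting the $x_i$ does not change any locus. Define
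\[c_j=\dim(y/x_1,\dots,x_{j-1})-\dim(y/x_1,\dots,x_j)=\dim(x_j/x_1,\dots,x_{j-1})-\dim X_y.\]

\begin{claim}\label{claim:cj}
We have $c=c_1\geq c_2\geq\dots\geq0$ and $\sum_j c_j=D_Y$.
\end{claim}
\begin{proof}
The inequalities follow from the second formula for $c_j$ and symmetry. The $x_i$ are Zariski dense in $X_y$, so the polynomials vanishing on $X_y$ are the solutions of linear equations with coefficients in $L(x_1,x_2,\dots)$. Thus this field contains $\bar y$. On the other hand, $\dim(x_1,\dots,x_j/\bar y)\leq j\dim X_y=\dim(x_1,\dots,x_j/y)$, so the $x_i$ are independent from $y$ over $L(\bar y)$. Hence, for large $j$, we have $\dim(y/x_1,\dots,x_j)=\dim(y/\bar y)=\dim Y-D_Y$.
\end{proof}

We apply Krull's theorem in the following form. Let $F$ be a bipartite graph with $p$ vertices on the left and $q$ on the right, and let $V_F\subseteq X^p\times Y^q$ be the variety of maps sending every edge of $F$ into $E$.

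\begin{lemma}\label{lem:krull}
Let $L$ be algebraically closed, and let $u\in V_F$ send every edge of $F$ to a generic point of $E$. Then some $u'\in V_F$ specializes to $u$, sends every edge to a generic point of $E$, and satisfies
\[\dim(u')\geq p\dim X+q\dim Y-c\cdot e(F).\]
\end{lemma}
\begin{proof}
The local ring of $X\times Y$ along $E$ has dimension $c$, so it has a system of $c$ parameters. Thus $E$ is the zero set of $c$ polynomials in some open subset of $X\times Y$ which contains its generic points. Hence $V_F$ is defined near $u$ by $c\cdot e(F)$ equations. Take for $u'$ a generic point of a component of $V_F$ through $u$. A point of $E$ which specializes to a generic point of $E$ is itself generic.
\end{proof}

\section{From dimensions to counting}\label{sec:transfer}

In this section we show that an inequality between the dimensions of varieties implies the same inequality between the logarithms of the sizes of finite sets. This is what makes our exponents independent of the complexity. The comparison of sizes with dimensions is in the spirit of the Larsen--Pink inequality \cite{HW,LP}, and the induction is modelled on the critical subspace argument for Brascamp--Lieb inequalities \cite{BCCT}. The additional difficulty here is that stars violate the inequality we want to prove. We deal with them by counting sets with few common neighbours, which also play a central role in \cite{JP,ST}.

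A bipartite graph with classes $P,Q$ is \emph{$(d,d^*,w)$-light} if any $w$ neighbours of a vertex of $Q$ include $d$ vertices with at most $w$ common neighbours, and any $w$ neighbours of a vertex of $P$ include $d^*$ vertices with at most $w$ common neighbours. This property is inherited by subgraphs.

\begin{lemma}\label{lem:light}
Suppose that a finite $K_{s,s}$-free bipartite graph has no shattered set of size $d+1$ in $P$, and none of size $d^*+1$ in $Q$. Then it is $(d,d^*,w)$-light for some $w=w(d,d^*,s)$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to check the first condition for all large $w$. Put $h=(d+2)s$. If $U\subseteq Q$ and $|U|\geq s\binom hs$, then fewer than $h$ vertices have at least $|U|/(d+2)$ neighbours in $U$. Indeed, if there were $h$ of them, then counting degrees into these $h$ vertices would give $\sum_{u\in U}\binom{\deg u}s\geq\sum_{u\in U}(\deg u-s+1)\geq|U|$, and hence a copy of $K_{s,s}$.

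Suppose that $W\subseteq N(y)$ has size $w$, and that each of its $d$-subsets has more than $w$ common neighbours. Choose distinct $x_1,\dots,x_{d+1}\in W$ at random. For $I\subsetneq[d+1]$, let $U_I\subseteq Q$ be the common neighbourhood of $\{x_i:i\in I\}$. If $j\notin I$, then $x_j$ has at least $|U_I|/(d+2)$ neighbours in $U_I$ with probability at most $h/(w-d)$. For large $w$ we can avoid all these events. Then each $U_I$ contains a vertex adjacent to no $x_j$ with $j\notin I$. Together with $y$, these vertices shatter $\{x_1,\dots,x_{d+1}\}$, a contradiction.
\end{proof}

Now let $L$ be an algebraically closed ultraproduct as in Section~\ref{sec:ultra}. Let $S_0\subseteq P\times Q$ be an ultraproduct of the edge sets of $(d,d^*,w)$-light graphs on at most $n_i$ vertices, and let $\phi:P\to L^M$ and $\psi:Q\to L^M$ be internal maps. For a nonempty internal $S\subseteq S_0$, let $P_S$ and $Q_S$ be the sets of endpoints of its edges. Let $E_S$, $X_S$, $Y_S$ be the Zariski closures of $(\phi\times\psi)(S)$, $\phi(P_S)$, $\psi(Q_S)$. We call $S$
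\begin{itemize}
\item \emph{thick} if $\ell(S)>\max\{\ell(P_S),\ell(Q_S)\}$;
\item \emph{generic} if $E_S$ is irreducible, its fibres over the points of $\phi(P_S)$ have dimension $\dim E_S-\dim X_S$, and its fibres over the points of $\psi(Q_S)$ have dimension $\dim E_S-\dim Y_S$.
\end{itemize}

\begin{proposition}\label{prop:transfer}
Let $a,b\in[0,1]$ satisfy $a/d+b\geq1$ and $a+b/d^*\geq1$. Suppose that every thick generic $S\subseteq S_0$ satisfies at least one of
\[\textup{(i)}\quad 0<\dim E_S\leq a\dim X_S+b\dim Y_S,\qquad\quad\textup{(ii)}\quad\ell(S)\leq a\ell(P_S)+b\ell(Q_S).\]
Then $\ell(S_0)\leq\max\{a\ell(P)+b\ell(Q),\ell(P),\ell(Q)\}$.
\end{proposition}

\begin{proof}
For $\lambda\geq0$, define
\[A_S(\lambda)=\sup_Z\big(\ell(P_S\cap\phi^{-1}Z)-\lambda\dim Z\big),\qquad B_S(\lambda)=\sup_Z\big(\ell(Q_S\cap\psi^{-1}Z)-\lambda\dim Z\big),\]
where $Z$ ranges over the irreducible subvarieties of $L^M$. Allowing all nonempty constructible sets $Z$ gives the same values. Taking $Z$ to be a point shows that both are nonnegative. We prove by induction on $\dim E_S$ that every thick $S$ satisfies
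\begin{equation}\label{eq:main}
\ell(S)\leq aA_S(\lambda)+bB_S(\lambda)+\lambda\dim E_S\qquad\text{for all }\lambda\geq0.
\end{equation}
The case $\lambda=0$ gives the proposition if $S_0$ is thick, and otherwise there is nothing to prove.

\medskip\noindent
\textbf{Cleaning.} We may replace $S$ by any internal subset with the same value of $\ell$, since this preserves thickness and does not increase the right-hand side of \eqref{eq:main}. So assume that $E=E_S$ is irreducible. The edges lying in a fibre of excess dimension are mapped into a proper closed subset of $E$. If they form a set with the same value of $\ell$ as $S$, we are done by induction. Otherwise we delete them.

Next, for each $i$, replace the finite graph $S_i$ by a nonempty subgraph maximizing $|S_i|/(|P_{S_i}||Q_{S_i}|)^{\theta}$, where $\theta=1/\log n_i$. This loses only a constant factor. By maximality, all degrees in $P_{S_i}$ are at least $\theta|S_i|/|P_{S_i}|$, and all degrees in $Q_{S_i}$ are at least $\theta|S_i|/|Q_{S_i}|$. If $E_S$ is now smaller than $E$, we are again done by induction. Hence we may assume that $S$ is generic and satisfies these degree bounds. Write $X=X_S$ and $Y=Y_S$.

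If (i) fails, then $\dim E\geq a\dim X+b\dim Y$ and (ii) holds. Since $\ell(P_S)\leq A_S(\lambda)+\lambda\dim X$ and $\ell(Q_S)\leq B_S(\lambda)+\lambda\dim Y$, this gives \eqref{eq:main}. So assume (i).

\medskip\noindent
\textbf{A critical subvariety.} Let $\mu$ be the infimum of the ratios
\[\frac{\ell(P_S)-\ell(P_S\cap\phi^{-1}Z)}{\dim X-\dim Z}\quad(Z\subsetneq X),\qquad\frac{\ell(Q_S)-\ell(Q_S\cap\psi^{-1}Z)}{\dim Y-\dim Z}\quad(Z\subsetneq Y)\]
over irreducible $Z$. It is finite, as $\dim E>0$ and $Z$ may be a point. For $\lambda\leq\mu$ we have $A_S(\lambda)=\ell(P_S)-\lambda\dim X$ and $B_S(\lambda)=\ell(Q_S)-\lambda\dim Y$. By (i), the right-hand side of \eqref{eq:main} is therefore non-increasing on $[0,\mu]$, and we may assume that $\lambda\geq\mu$.

Put $A=A_S(\lambda)$, $B=B_S(\lambda)$ and $\sigma=\ell(S)-\lambda\dim E$. Our goal is to show that $\sigma\leq aA+bB$. Given $\eps>0$, choose $Z$ as above, of codimension $k\geq1$, for which the numerator is at most $\lambda k+\eps$. Let $S'$ consist of the edges of $S$ whose endpoint on the corresponding side is mapped into $Z$. The degree bounds give $\ell(S')\geq\ell(S)-\lambda k-\eps$, and genericity gives $\dim E_{S'}\leq\dim E-k$. Thus
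\[\sigma-\eps\leq\ell(S')-\lambda\dim E_{S'}.\]
If $S'$ is thick, the right-hand side is at most $aA+bB$ by induction. If $\ell(S')\leq\ell(P_{S'})$, it is at most $\ell(P_{S'})-\lambda\dim X_{S'}\leq A$. In the remaining case it is at most $B$. Letting $\eps\to0$, we get
\begin{equation}\label{eq:three}
\sigma\leq\max\{aA+bB,A,B\}.
\end{equation}

\noindent
\textbf{Counting stars.} We claim that for every nonempty constructible $T\subseteq X^j$,
\begin{equation}\label{eq:product}
\ell\big(\{(p_1,\dots,p_j)\in P_S^j:(\phi(p_1),\dots,\phi(p_j))\in T\}\big)\leq jA+\lambda\dim T.
\end{equation}
Indeed, split the projection of $T$ to $X^{j-1}$ according to the dimension $h$ of the fibre. The part with a given $h$ has dimension at most $\dim T-h$, and the set of extensions of a tuple over it has $\ell\leq A+\lambda h$. So \eqref{eq:product} follows from \eqref{eq:fibre} by induction on $j$.

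Let $\mathcal T$ be the set of $d$-tuples in $P_S$ with a common neighbour in $S$. Since $S$ is thick, the minimum degree in $Q_{S_i}$ tends to infinity. By lightness, at least a $1/\binom wd$ fraction of the $d$-subsets of each neighbourhood have at most $w$ common neighbours. Hence $\ell(\mathcal T)\geq d\ell(S)-(d-1)\ell(Q_S)$. By genericity, the image of $\mathcal T$ lies in a constructible set of dimension at most $\dim Y+d(\dim E-\dim Y)$. Combining this with \eqref{eq:product} and $\ell(Q_S)\leq B+\lambda\dim Y$ gives the first of the inequalities
\begin{equation}\label{eq:stars}
\sigma\leq A+(1-1/d)B,\qquad\sigma\leq(1-1/d^*)A+B.
\end{equation}
The second is symmetric.

If $\sigma\leq B$, we average this with the first inequality in \eqref{eq:stars}, with weights $1-a$ and $a$. We obtain $\sigma\leq aA+(1-a/d)B\leq aA+bB$. If $\sigma\leq A$, the second inequality similarly gives $\sigma\leq(1-b/d^*)A+bB\leq aA+bB$. By \eqref{eq:three}, the proof is complete.
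\end{proof}

\section{Algebraic graphs}

The main goal of this section is Theorem~\ref{thm:alg}, which we prove in a form that treats the two sides separately. Here a set in one class is shattered by vertices of the other class.

\begin{theorem}\label{thm:alg2}
Let $d\geq3$ and $d^*\geq1$. Let $R$ be an algebraic graph of complexity at most $t$ with no shattered set of size $d+1$ on the left, and none of size $d^*+1$ on the right. Then
\[\ex_R(n,s)=O_{d,d^*,s,t}\big(n^{2-\frac1d-\frac1{4d^2d^*}}\big).\]
\end{theorem}

One can always take $d^*<2^{d+1}$ \cite{Assouad}, so the assumption on the left side alone gives a saving that depends only on $d$. The proof has three steps.

\begin{description}
\item[Step 1.] As in \cite{JP}, restrict the left side to the neighbourhood of one vertex $v$.
\item[Step 2.] Show that if the neighbourhoods have codimension $c$ inside $N(v)$, then they depend on at most $(d-1/d)c$ effective parameters. Otherwise, $d+1$ points with a common neighbour can be deformed into a shattered set.
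\item[Step 3.] Apply Proposition~\ref{prop:transfer} to the effective parameters.
\end{description}

\subsection{Deforming a star into a shattered set}

Let $R$ be an algebraic graph over $L$ satisfying the two assumptions on shattered sets in Theorem~\ref{thm:alg2}. By quantifier elimination, they also hold over $\Omega$. Let $X,Y$ be irreducible varieties, and let $E\neq X\times Y$ be an irreducible component of the Zariski closure of $R\cap(X\times Y)$ which projects dominantly to both $X$ and $Y$. We use the notation of Section~\ref{sec:param}.

\begin{proposition}\label{prop:shatter}
We have $D_Y\leq dc$ and $D_X\leq d^*c$. If some vertex $v\in L^N$ is adjacent to a Zariski dense subset of $X$, then $D_Y\leq(d-1/d)c$.
\end{proposition}

\begin{proof}
Generic points of $E$ are edges. Conversely, since $E$ is a component, we have:
\begin{equation}\label{eq:edge}
\text{an edge in $X\times Y$ which specializes to a generic point of $E$ is a generic point of $E$.}
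\end{equation}
Put $m=d+1$ and $\bx=(x_1,\dots,x_m)$, and write $\bx_I=(x_i)_{i\in I}$.

\begin{claim}\label{claim:trace}
Let $(\bx',y')\in X^m\times Y$ specialize to $(\bx,y)$, and let $I\subseteq[m]$. Suppose that $y'$ is adjacent to $x'_i$ for all $i\in I$, and that $\dim(x'_i/\bx'_I)>\dim X_y$ for all $i\notin I$. Then some vertex is adjacent to $x_i'$ exactly when $i\in I$.
\end{claim}
\begin{proof}
Let $W$ be the locus of $y'$ over the algebraic closure of $L(\bx'_I)$, and let $y''$ be a generic point of $W$ over the algebraic closure of $L(\bx')$. Then $y''$ is adjacent to $x'_i$ for $i\in I$. Moreover, $(\bx',y'')$ specializes to $(\bx',y')$, and hence to $(\bx,y)$. If $y''$ were adjacent to $x'_i$ with $i\notin I$, then \eqref{eq:edge} would give
\[\dim(x'_i/\bx'_I)=\dim(x'_i/\bx'_I,y'')\leq\dim(x'_i/y'')=\dim X_y,\]
contrary to the assumption.
\end{proof}

If $c_{d+1}>0$, then Claim~\ref{claim:trace} applies to $(\bx,y)$ and every $I$, so $\bx$ is shattered. Hence $c_{d+1}=0$, and Claim~\ref{claim:cj} gives $D_Y=c_1+\dots+c_d\leq dc$. Symmetrically, $D_X\leq d^*c$.

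Now assume that $v$ exists, and suppose for a contradiction that $\tau=dc-D_Y$ is less than $c/d$. Then $c_d\geq c-\tau>0$. We also have
\begin{equation}\label{eq:star}
\dim(\bx)=m(\dim X-c)+D_Y=m\dim X-c-\tau.
\end{equation}
Apply Lemma~\ref{lem:krull} to $K_{m,m}$ minus a perfect matching, with $u=(\bx,y,\dots,y)$. We obtain $u'=(\bx',y'_1,\dots,y'_m)$ specializing to $u$, in which $(x'_i,y'_j)$ is a generic point of $E$ whenever $i\neq j$, and
\[\dim(u')\geq m\dim X+m\dim Y-mdc.\]

Observe that if $y'_j$ is adjacent to $x'_i$ for all $i\in J$, then $(\bx'_J,y'_j)$ and $(\bx_J,y)$ have the same locus. Indeed, the former specializes to the latter, and by \eqref{eq:edge} its dimension is at most $\dim Y+|J|\dim X_y=\dim(\bx_J,y)$.

Taking $J=[m]\setminus\{j\}$, we see that $\dim(y'_j/\bx')\leq\dim Y-D_Y$ for every $j$. Therefore
\[\dim(\bx')\geq m\dim X-m\tau>m\dim X-c-\tau,\]
where we used $d\tau<c$. By \eqref{eq:star}, $\bx'$ and $\bx$ have different loci. So the observation with $J=[m]$ shows that $y'_j$ is not adjacent to $x'_j$.

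Thus the $y'_j$ cut out all subsets of $\bx'$ of size $d$. If $|I|<d$ and $i\notin I$, then $\bx'_{I\cup\{i\}}$ has the same locus as $\bx_{I\cup\{i\}}$, so $\dim(x'_i/\bx'_I)\geq\dim X_y+c_d$. Hence Claim~\ref{claim:trace}, applied with $y'=y'_j$ for any $j\notin I$, cuts out $I$. Finally, each $x'_i$ is a generic point of $X$, and so it is adjacent to $v$. We conclude that $\bx'$ is shattered, a contradiction.
\end{proof}

\subsection{Finishing the proof}

Let $R$ be an ultraproduct of graphs satisfying the assumptions of Theorem~\ref{thm:alg2}, and set
\[\gamma=\frac1{dd^*},\qquad a=\frac d{d+\gamma},\qquad b=1-\frac1{d+\gamma}.\]
Note that $a/d+b=1$ and $a+b/d^*\geq1$.

\begin{proposition}\label{prop:link}
Let $P,Q\subseteq L^N$ be ultraproducts of sets with $|P_i|+|Q_i|\leq n_i$. Suppose that $R\cap(P\times Q)$ is $K_{s,s}$-free and that some vertex $v$ is adjacent to all of $P$. Then
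\[\ell(R\cap(P\times Q))\leq\max\{a\ell(P)+b\ell(Q),\ell(P),\ell(Q)\}.\]
\end{proposition}

\begin{proof}
Let $X,Y$ be the Zariski closures of $P,Q$. We use induction on $\dim X+\dim Y$. Splitting into finitely many parts, we may assume that $X$ and $Y$ are irreducible. If one of them is a point, the bound is trivial, so assume otherwise.

The set $R\cap(X\times Y)$ is not dense in $X\times Y$. Otherwise it would contain a nonempty open set. Then $s$ points of $P$ would have a nonempty open set of common neighbours in $Y$, and this set would contain $s$ points of $Q$.

It suffices to bound the set of edges lying in one component $E$ of the closure of $R\cap(X\times Y)$. By induction, we may discard the vertices in any proper closed subset of $X$ or $Y$. In particular, we may assume that $E$ projects dominantly to $X$ and $Y$. Let $\bar X,\bar Y,\bar E$ be the loci of $\bar x$, $\bar y$, $(\bar x,\bar y)$. Proposition~\ref{prop:shatter} gives $\gamma D_X+D_Y\leq dc$. Together with \eqref{eq:bar}, this implies
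\begin{equation}\label{eq:dims}
\dim\bar E=D_X+D_Y-c\leq aD_X+bD_Y=a\dim\bar X+b\dim\bar Y.
\end{equation}

We now assign effective parameters to the vertices. Choose polynomials $f,g$ with $f(x)g(y)\neq0$ such that $\bar x$ is integral over $L[x,1/f(x)]$ and $\bar y$ is integral over $L[y,1/g(y)]$. Discard the vertices at which $f$ or $g$ vanishes. Let $\tilde X,\tilde Y$ be the loci of $(x,\bar x)$ and $(y,\bar y)$. By integrality, each remaining vertex has a nonempty set of lifts to $\tilde X$ or $\tilde Y$, of bounded size, and each remaining edge lifts to the locus of $(x,\bar x,y,\bar y)$. Enumerate the lifts of each vertex, separately for each index $i$ of the ultraproduct. This splits the edges into finitely many internal sets $S_0$. Each of them comes with internal maps $\phi:P\to\bar X$ and $\psi:Q\to\bar Y$, whose graphs lie in $\tilde X$ and $\tilde Y$, such that $(\phi\times\psi)(S_0)\subseteq\bar E$.

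We apply Proposition~\ref{prop:transfer} to $S_0$, which is light by Lemma~\ref{lem:light}. Let $S\subseteq S_0$ be thick. If $X_S=\bar X$ and $Y_S=\bar Y$, then $0<c\leq\dim\bar X\leq\dim E_S\leq\dim\bar E$, so (i) follows from \eqref{eq:dims}. If $X_S\neq\bar X$, then $P_S$ lies in the projection of a proper closed subset of $\tilde X$. Since $\dim\tilde X=\dim X$, the closure of $P_S$ has smaller dimension than $X$. So the induction hypothesis applies to $P_S,Q_S$, and as $S$ is thick it gives (ii). The case $Y_S\neq\bar Y$ is the same. Thus Proposition~\ref{prop:transfer} gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg2}]
Put $\rho_0=1-\frac1d-\frac1{4d^2d^*}$. If the theorem fails, then there are graphs $R_i$ satisfying its assumptions which have $K_{s,s}$-free induced subgraphs with $n_i\to\infty$ vertices and at least $n_i^{1+\rho_0}$ edges. Pass to an induced subgraph of minimum degree at least $\Delta_i=\lceil n_i^{\rho_0}\rceil$. Let $Q_i$ be its right class, and let $P_i$ consist of $\Delta_i$ neighbours of one vertex of $Q_i$. There are at least $\Delta_i^2$ edges between $P_i$ and $Q_i$.

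Proposition~\ref{prop:link} gives $2\rho_0\leq\max\{a\rho_0+b,1\}$. As $\rho_0>1/2$, we get
\[\rho_0\leq\frac b{2-a}=\frac{d+\gamma-1}{d+2\gamma}=1-\frac1d-\frac{d-2}{d(d^2d^*+2)}.\]
For $d\geq3$ the right-hand side is smaller than $\rho_0$, a contradiction.
\end{proof}

\subsection{The Conlon--Lee conjecture}

Let $H_k$ be the bipartite graph with a class of $k$ vertices, in which the other class has $r-1$ vertices with neighbourhood $I$ for each $r$-subset $I$ of the first class. Every graph $H$ in Theorem~\ref{thm:CL} is a subgraph of $H_k$ for some $k>r$: give each vertex of degree less than $r$ on the bounded side new private neighbours. Fix such a $k$, and put $q=(r-1)\binom kr$.

\begin{lemma}\label{lem:CL}
Let $R$ be an $H_k$-free algebraic graph over $L$, and let $E$ be an irreducible variety whose generic points are edges of $R$. With the notation of Section~\ref{sec:param}, suppose that $\dim E>\max\{\dim X,\dim Y\}$. Then $\dim X+\dim Y\leq(2r-1/q)c$.
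\end{lemma}

\begin{proof}
Since $R$ is $H_k$-free over $\Omega$, among any $k$ vertices on one side some $r$ have only finitely many common neighbours. Apply this to $k$ independent generic points of $X_y$, which are distinct as $\dim X_y>0$. By symmetry, $y$ is algebraic over any $r$ of them. Thus $\tau=rc-\dim Y\geq0$, and likewise $\tau'=rc-\dim X\geq0$. Suppose for a contradiction that $\tau+\tau'<c/q$.

Let $y_1,\dots,y_{r-1}$ be independent generic points of $Y_x$. They are distinct, and $\dim(x/y_1,\dots,y_{r-1})\geq c-\tau'>0$. Let $z_1,\dots,z_k$ be independent generic points of the locus of $x$ over the algebraic closure of $L(y_1,\dots,y_{r-1})$. They are distinct, and each $(z_i,y_j)$ is a generic point of $E$. By symmetry, any $r$ of the $z_i$ have only finitely many common neighbours.

Let $u$ send the first class of $H_k$ to $z_1,\dots,z_k$, and the $r-1$ vertices attached to each $r$-set to $y_1,\dots,y_{r-1}$. Lemma~\ref{lem:krull} gives $u'=(\mathbf z',(y'_{I,j}))$ specializing to $u$, with
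\[\dim(u')\geq k\dim X-q\tau>k\dim X-c.\]
Each $y'_{I,j}$ is algebraic over $L(\mathbf z'_I)$. Otherwise, apply the fibre dimension theorem to the locus of $(\mathbf z'_I,y'_{I,j})$. It shows that $y_j$ lies on a component of positive dimension of the fibre over $\mathbf z_I$. As $R$ contains a dense open subset of $E$, this gives infinitely many common neighbours of $\mathbf z_I$. Hence $\dim(\mathbf z')>k\dim X-c$.

The $z'_i$ are distinct, and so are $y'_{I,1},\dots,y'_{I,r-1}$ for each $I$, because this holds after specialization. If $y'_{I,j}=y'_{I',j'}$ with $I\neq I'$, then $r+1$ of the $z'_i$ form generic points of $E$ with one vertex. These $r+1$ points have dimension at most $\dim Y+(r+1)(\dim X-c)\leq(r+1)\dim X-c$, contradicting our bound on $\dim(\mathbf z')$. So $u'$ is a copy of $H_k$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CL}]
Put $a=b=1-1/(2r-1/q)$, and choose $\delta>0$ with $2-1/r-\delta>2a$. Note that $a\geq r/(r+1)$. Suppose that the theorem fails for this $\delta$, and let $S_0$ be an ultraproduct of counterexamples, so that $\ell(S_0)>2a>1$.

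An $H_k$-free graph is $(r,r,w)$-light with $w=\max\{k,q\}$, as otherwise $H_k$ can be embedded greedily. Let $\phi,\psi$ be the identity maps, and let $S\subseteq S_0$ be thick and generic. As $S\subseteq R$ is dense in $E_S$, the generic points of $E_S$ are edges. If $\dim E_S=\dim X_S$, then each vertex of $P_S$ has finite degree in $S$, and \eqref{eq:fibre} contradicts thickness. The same holds for $Y_S$. So Lemma~\ref{lem:CL} applies, and gives $0<\dim E_S\leq a(\dim X_S+\dim Y_S)$. Proposition~\ref{prop:transfer} now yields $\ell(S_0)\leq2a$, a contradiction.
\end{proof}

\subsection{Lower bounds}

A generic polynomial, used as in \cite{BBK}, shows that the saving in Theorem~\ref{thm:alg} cannot exceed $3/(d(d-3))$. In particular, for $d\geq8$ the bound of Theorem~\ref{thm:real} fails in positive characteristic.

\begin{proposition}\label{prop:lower}
For every $d\geq4$ and every prime $p$, there is an algebraic graph $R$ over $\overline{\mathbb F}_p$ of VC-dimension at most $d$ with $\ex_R(n,2d-5)=\Omega(n^{2-1/(d-3)})$.
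\end{proposition}

\begin{proof}
Put $k=d-3$. Let $F_1=K_{2k+1,2k+1}$, and let $F_2$ be the incidence graph of a $(k+4)$-set and its $(k+1)$-subsets. Both satisfy $e(F)>k|V(F)|$. For $F_2$, this is the inequality $\binom{k+4}3>k(k+4)$. Join $x,y\in\overline{\mathbb F}_p^{\,k}$ if $f(x,y)=0$, where $f$ has degree at most $D=e(F_1)+e(F_2)$.

For each placement of $F\in\{F_1,F_2\}$, its edges impose $e(F)$ independent linear conditions on $f$, while the placements form a variety of dimension $k|V(F)|$. Hence all $f$ in some nonempty Zariski open set give a graph without $F_1$ or $F_2$. Such a graph is $K_{2d-5,2d-5}$-free and has VC-dimension at most $k+3=d$. We may also choose $f$ irreducible, with coefficients in some finite field $\mathbb F_{q_0}$. If $q$ is a large power of $q_0$, then the $2q^k$ vertices over $\mathbb F_q$ span $(1+o(1))q^{2k-1}$ edges by the Lang--Weil estimate \cite{LW}.
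\end{proof}

\section{Semialgebraic graphs}

In this section we prove Theorem~\ref{thm:real}. Krull's theorem says nothing about real points, but we only need the easier bound $D_Y\leq dc$, which we prove for each piece of the topological boundary of $R$. We then remove the pieces one at a time, by polynomial partitioning in the space of effective parameters. Partitions of constant degree were introduced by Solymosi and Tao \cite{SoT}, and treating several conditions in turn, each in its own parameter space, is familiar from multi-level range searching. We use the following two results.

\begin{lemma}[Guth and Katz \cite{GK}]\label{lem:GK}
For every multiset of $m$ points in $\mathbb R^k$ and every $D\geq1$, there is a nonzero polynomial $g$ of degree at most $D$ such that $\{g\neq0\}$ has $O_k(D^k)$ connected components, each containing $O_k(m/D^k)$ of the points.
\end{lemma}

\begin{lemma}[Barone and Basu \cite{BB}]\label{lem:BB}
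If $g$ has degree at most $D$, then a real algebraic set in $\mathbb R^k$ of dimension $k'$, defined by polynomials of degree at most $t$, meets $O_{k,t}(D^{k'})$ components of $\{g\neq0\}$.
\end{lemma}

\subsection{The boundary of a semialgebraic graph}

Let $L$ be real closed. We refer to \cite{BCR} for semialgebraic geometry over $L$, and ``connected'' means semialgebraically connected. Let $R$ be a semialgebraic graph over $L$ of VC-dimension at most $d$, and let $X,Y\subseteq L^N$ be irreducible algebraic sets.

Call a semialgebraic set $B\subseteq X\times Y$ a \emph{wall} if the following holds, and also holds with the two sides exchanged. There are $k\geq1$ and a semialgebraic map $\psi$ from the projection of $B$ in $Y$ to $L^k$ such that
\begin{itemize}
\item the preimage of each proper algebraic subset of $L^k$ has dimension less than $\dim Y$;
\item for each $x$, the set $\{\psi(y):(x,y)\in B\}$ lies in an algebraic set of dimension at most $k(1-1/d)$, defined by polynomials whose degrees are bounded independently of $x$.
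\end{itemize}

\begin{lemma}\label{lem:walls}
There are finitely many walls, and semialgebraic sets $X_0\subseteq X$, $Y_0\subseteq Y$ whose complements have smaller dimension, with the following property. If $U\subseteq X_0$ and $V\subseteq Y_0$ are connected semialgebraic sets and $U\times V$ meets none of the walls, then $U\times V$ is contained in $R$ or disjoint from $R$.
\end{lemma}

\begin{proof}
Let $X^\circ,Y^\circ$ be the sets of nonsingular points, and let $\Gamma$ be the boundary of $R\cap(X^\circ\times Y^\circ)$ in $X^\circ\times Y^\circ$. It suffices to cover $\Gamma\cap(X_0\times Y_0)$ by finitely many walls, for suitable $X_0\subseteq X^\circ$ and $Y_0\subseteq Y^\circ$.

Stratify $\Gamma$ into finitely many connected Nash manifolds, each contained in $R$ or disjoint from it. The strata which are open in $\Gamma$ have dense union, so it is enough to cover the closure of one such stratum $M$. If a projection of $M$ has smaller dimension than $X$ or $Y$, we delete its closure from $X_0$ or $Y_0$. Otherwise, the Zariski closure $E$ of $M$ is irreducible, has codimension $c\geq1$ in $X\times Y$, and projects dominantly to both factors. We use the notation of Section~\ref{sec:param} for $E$.

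\medskip\noindent
\textbf{The bound $D_Y\leq dc$.} Choose a point $(x_0,y_0)\in M$ at which $E$ is nonsingular and its projection to $Y$ is a submersion. In a small neighbourhood $O$ of this point, both $\Gamma$ and $E$ coincide with the zero set of a Nash map $F:O\to L^c$ whose derivative in the first variable is surjective. We take $O$ to be a box in local coordinates which include $F$. Adjacency is constant on $M$ and on each component of $O\setminus M$, but it is not constant on $O$. Hence, inside $O$, adjacency is a non-constant function of the sign of $F$ if $c=1$, and a non-constant function of whether $F=0$ if $c\geq2$.

Let $W_j$ be the locus of $(x_1,\dots,x_j,y)$. Near $(x_0,\dots,x_0,y_0)$, the $j$-fold fibre product of $E$ over $Y$ is nonsingular of dimension $\dim W_j$. As $W_j$ contains this point, it agrees with the fibre product there, and the real points nearby are Zariski dense in $W_j$. The generic fibre of $W_j\to X^j$ has dimension $h_j=\dim Y-c_1-\dots-c_j$.

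We can therefore choose $\xi_1,\dots,\xi_{d+1}$ near $x_0$ and $\eta$ near $y_0$, with $F(\xi_i,\eta)=0$ for all $i$, so that for every $I\subseteq[d+1]$ the map $W_{|I|}\to X^{|I|}$ has maximal rank at $((\xi_i)_{i\in I},\eta)$. By the constant rank theorem, the set
\[Y_I=\{\eta':F(\xi_i,\eta')=0\text{ for all }i\in I\}\]
is a manifold of dimension $h_{|I|}$ near $\eta$. Its tangent space is the common kernel of the derivatives of the maps $F(\xi_i,\cdot)$ with $i\in I$.

Suppose that $c_{d+1}>0$, so that $h_0>h_1>\dots>h_{d+1}$. If $c=1$, then the functions $F(\xi_i,\cdot)$ have independent derivatives at $\eta$, and so they take all sign patterns near $\eta$. If $c\geq2$, then by comparing dimensions, $Y_I$ has points near $\eta$ outside every $Y_{I\cup\{i\}}$ with $i\notin I$. In both cases $\{\xi_1,\dots,\xi_{d+1}\}$ is shattered. Hence $c_{d+1}=0$, and $D_Y\leq dc$ by Claim~\ref{claim:cj}.

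\medskip\noindent
\textbf{Constructing the walls.} Put $k=D_Y$, and let $z$ be a transcendence basis of $L(\bar y)$ over $L$. Every automorphism of $\Omega$ fixing $L(x,y)$ preserves $X_y$, and hence fixes $\bar y$. As the characteristic is zero, the coordinates of $z$ lie in $L(x,y)$, so $z$ is a rational map from $E$ to $L^k$. Let $\tilde Y$ and $E'$ be the loci of $(y,z)$ and $(x,z)$. By \eqref{eq:bar}, after deleting a proper algebraic subset from $X_0$, all fibres of $E'$ over $X_0$ have dimension at most $k-c\leq k(1-1/d)$.

Choose a polynomial $g$ with $g(y)\neq 0$ such that $z$ is integral over $L[y,1/g(y)]$, and delete the zeros of $g$ from $Y_0$. Each $\eta\in Y_0$ has a bounded number of lifts $\zeta\in L^k$ with $(\eta,\zeta)\in\tilde Y$, and the lifts are locally bounded. Let $\psi_j(\eta)$ be the $j$-th lift in lexicographic order, where it exists. A proper algebraic subset of $L^k$ pulls back to a proper subvariety of $\tilde Y$, so its preimage under $\psi_j$ has dimension less than $\dim Y$.

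The rational map $z$ is defined on a dense subset of $M$. Since the lifts are locally bounded, we may pass to the limit: every $(\xi,\eta)\in X_0\times Y_0$ in the closure of $M$ satisfies $(\xi,\psi_j(\eta))\in E'$ for some $j$. Split these points according to $j$, do the same with the sides exchanged, and take the common refinement. The resulting sets are walls.
\end{proof}

\subsection{Partitioning}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $\eps>0$ be small, and put
\[a=\frac d{d+1}+\eps<1,\qquad\Phi(m,n)=(mn)^a+m^{1+\eps}+n^{1+\eps}.\]
Let $R$ be an ultraproduct of semialgebraic graphs of complexity at most $t$ and VC-dimension at most $d$. We show that any internal sets $P,Q$ inducing a $K_{s,s}$-free graph satisfy
\begin{equation}\label{eq:real}
e(P,Q)=O(\Phi(|P|,|Q|)),
\end{equation}
meaning that this holds with a fixed constant for almost all indices $i$. This rules out a sequence of counterexamples to the theorem with $2\eps$ in place of $\eps$.

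Let $X\supseteq P$ and $Y\supseteq Q$ be algebraic sets. We use induction on $\dim X+\dim Y$, and we may assume that $X$ and $Y$ are irreducible. Apply Lemma~\ref{lem:walls}. By induction, we may assume that $P\subseteq X_0$ and $Q\subseteq Y_0$. We now prove \eqref{eq:real} for all $P\subseteq U$ and $Q\subseteq V$, where $U\subseteq X_0$ and $V\subseteq Y_0$ are semialgebraic, by a second induction on the number of our walls meeting $U\times V$. If there are none, split $U$ and $V$ into their connected components. This writes the graph as a union of boundedly many complete bipartite graphs, so it has $O(|P|+|Q|)$ edges.

Now suppose that a wall $B$ meets $U\times V$. For each $i$, replace $P_i,Q_i$ by nonempty subsets maximizing $\Lambda=e(P_i,Q_i)/\Phi(|P_i|,|Q_i|)$. It suffices to show that $\Lambda$ is bounded, so suppose that $\Lambda\to\infty$. We suppress the index $i$. By symmetry, we may assume that $m=|P|\geq|Q|=n$. Since $\Lambda\leq n$, we have $n\to\infty$.

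Let $\phi$ be the map to $L^k$ associated with $B$ on the side of $X$. Apply Lemma~\ref{lem:GK} to the images of the points of $P$ in the domain of $\phi$, with a large constant $D$, and put $r=D^k$. For each component $\sigma$ of $\{g\neq0\}$, let $U_\sigma=U\cap\phi^{-1}(\sigma)$, and let $V_\sigma$ be the set of $y\in V$ such that $U_\sigma\times\{y\}$ meets $B$. As $D$ is constant, these are finitely many semialgebraic sets over $L$.

The edges whose left endpoint is mapped into $\{g=0\}$ contribute $O(\Phi(m,n))$, by the first induction. The edges whose left endpoint is outside the domain of $\phi$, and those in the sets $U_\sigma\times(V\setminus V_\sigma)$, contribute $O(\Phi(m,n))$ by the second induction. All remaining edges lie in the sets $U_\sigma\times V_\sigma$.

Put $m_\sigma=|P\cap U_\sigma|$ and $n_\sigma=|Q\cap V_\sigma|$. There are $O(r)$ components, $m_\sigma=O(m/r)$, and $\sum_\sigma n_\sigma=O(nr^{1-1/d})$ by Lemma~\ref{lem:BB}, with constants independent of $D$. By H\"older's inequality,
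\[\sum_\sigma\Phi(m_\sigma,n_\sigma)\leq C\big(r^{1-a-a/d}(mn)^a+r^{-\eps}m^{1+\eps}+rn^{1+\eps}\big),\]
where $C$ does not depend on $D$. Here $1-a-a/d<-\eps$ and $(mn)^a\geq n^{1+2\eps}$. So if $D$ is large enough, then, as $n\to\infty$, the sum is at most $\Phi(m,n)/2$. By the maximality of $\Lambda$,
\[\Lambda\Phi(m,n)=e(P,Q)\leq\tfrac12\Lambda\Phi(m,n)+O(\Phi(m,n)).\]
Thus $\Lambda$ is bounded, a contradiction.
\end{proof}

\section{Concluding remarks}

We proved a power saving over $n^{2-1/d}$ for all algebraic and semialgebraic families of VC-dimension at most $d\geq3$. Conjecture~\ref{conj:vc} remains open for arbitrary graphs. Every finite bipartite graph becomes algebraic after adding isolated vertices, so the conjecture would follow if the constant in Theorem~\ref{thm:alg}, like the exponent, could be made independent of $t$. Our compactness argument gives no information about this constant.

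It would be interesting to find the best exponent for algebraic graphs. Theorem~\ref{thm:alg} and Proposition~\ref{prop:lower} place the saving between $1/(4d^3)$ and $3/(d(d-3))$, and we expect that it has order $d^{-2}$.

Finally, the shattered set in Proposition~\ref{prop:shatter} is found over an algebraically closed field. A natural next case of Conjecture~\ref{conj:vc} is that of graphs defined by polynomials over a finite field, when the VC-dimension is bounded only over that field.

\end{document}
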